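\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\def\phi{\varphi}
\def\d{\partial}
\def\l{\lambda}
\def\e{\varepsilon}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\K{{\mathcal K}}
\def\P{{\mathcal P}}
\def\cone{{\mathcal C}}
\def\ip#1#2{\langle #1,#2\rangle}

\begin{document}
\title{\bf Noether symmetries of every order\\ in Bianchi universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider diagonal Bianchi universes of class A and B with a minimally coupled scalar field and an arbitrary smooth potential. We study their conserved charges of any degree in the momenta, requiring conservation only on the Hamiltonian constraint. Every such charge is a polynomial in the charges of point symmetries, except for two families of potentials in Bianchi I and three exponential potentials in Bianchi II. In particular, Bianchi VIII and IX have no nonconstant charge unless the potential is constant. This gives the complete list of models which are Liouville integrable by polynomial charges. Two of them are solved explicitly.
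\end{abstract}

\section{Introduction}

The isotropy of the present universe need not extend back to its earliest stages. Bianchi models containing a scalar field are the simplest setting in which shear, spatial curvature and inflation can be studied together. Their equations can seldom be solved, and the known general solutions usually come from conserved quantities. It is therefore natural to ask which models have such quantities.

We take the action, in units $8\pi G=1$,
\begin{equation}
{\cal A}=\int d^4x\sqrt{-g}\left(\tfrac12R-\tfrac12g^{\mu\nu}\Phi_{,\mu}\Phi_{,\nu}-V\right),
\qquad \phi=\sqrt6\,\Phi ,
\label{action}
\end{equation}
and regard $V$ as a function of $\phi$. Capozziello, Marmo, Rubano and Scudellaro \cite{CMRS} studied the point symmetries of the resulting Bianchi Lagrangians in proper time, that is, charges linear in the momenta. Their analysis was extended in \cite{CLP,TP}. Since the lapse is arbitrary, it is enough that a charge be conserved on the Hamiltonian constraint \cite{Kuchar,CDT}. Point symmetries of this conditional kind were tabulated for class A in \cite{PKWC}.

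Less is known about charges of higher degree. Quadratic ones account for many exact solutions \cite{UJR}. For flat isotropic models, many integrable potentials are given in \cite{FSS}, and conditions for charges of degree at most three in \cite{SS}. Matter and curvature are added in \cite{FGP}. For types VIII and IX there are non-integrability theorems concerning rational, analytic or Darboux integrals in suitable variables \cite{MS,MR,MSS,LV}, but they do not cover a scalar field with an arbitrary potential.

Here we determine all the types and potentials for which there is a \emph{hidden} charge, meaning one that is not a polynomial in the linear charges. We treat all the Bianchi types of \cite{CMRS}. The degree is unbounded, the potential is only assumed smooth, and the charge need exist only locally in configuration space and be conserved only on the constraint. Hidden charges exist exactly in these cases:
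\begin{itemize}
\item type I, when $V$ is not of the form $Ae^{k\phi}$ and satisfies either $V''-2cV'+V=0$ for a real constant $c$, or $V''+3V=0$;
\item type II, when $V=Ae^{k\phi}$ with $A\ne0$ and $k^2=7/3$, $5/3$ or $13/9$.
\end{itemize}
The type I potentials are known from the isotropic problem \cite{FSS,SS}. The type II models are Toda chains, a familiar source of solvable cosmologies \cite{GIM,Kaloper}. The new result is that the list is complete at every order.

We borrow from Kozlov and Treshchev \cite{KT} the idea that extreme exponents of a potential impose reflection and integrality conditions on polynomial integrals; see also \cite{Ziglin,Em}. The same reflections occur in cosmological billiards \cite{DHN}. The theorem of \cite{KT} assumes a positive kinetic energy, a finite sum of exponentials and a complete set of integrals at all energies. None of these assumptions is available here, so we prove what we need directly.

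Sect.~2 sets up the models and Sect.~3 analyses the symmetry equations. The classification is stated in Sect.~4. Sect.~5 solves two exceptional models, and Sect.~6 discusses the scope of the result.

\section{Bianchi models and Hamiltonian formulation}

For class A we write $ds^2=-N^2dt^2+\sum_ie^{\e_i\cdot q}(\omega^i)^2$, with rescaled Misner variables $q=(\l,\beta_1,\beta_2,\phi)$ and
\[
\e_1=\tfrac13(1,-2,0,0),\qquad \e_{2,3}=\tfrac13(1,1,\pm\sqrt3,0),\qquad \sigma=\textstyle\sum_i\e_i=d\l .
\]
Let $\ip{\,}{\,}$ be the bilinear form ${\rm diag}(-1,1,\dots,1)$. Then
\[
\ip{\e_i}{\e_i}=\tfrac13,\qquad \ip{\e_i}{\e_j}=-\tfrac13\quad(i\ne j),\qquad \ip{\e_i}{\sigma}=-\tfrac13 .
\]
With $N=e^{\l/2}/\sqrt6$, the field equations are Hamilton's equations on the level $H=0$ of
\begin{equation}
H=\tfrac12\ip pp+U,\qquad U=U_g+e^{\l}V(\phi),\qquad U_g=-\tfrac12e^\l R^* ,
\label{H}
\end{equation}
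where $R^*$ is the spatial scalar curvature. For class A,
\begin{equation}
U_g=\tfrac14\sum_iN_i^2e^{2\e_i\cdot q}-\tfrac12\sum_{i<j}N_iN_je^{(\e_i+\e_j)\cdot q}.
\end{equation}
The constants $N_i$ are $0$ or $\pm1$. All vanish in type I. The nonzero ones are $N_1$ in type II, $N_1,N_2$ in types VI$_0$ and VII$_0$, and all three in types VIII and IX.

For class B with $n^a_a=0$ the invariant forms are $dx$, $e^{\rho_2x}dy$, $e^{\rho_3x}dz$, with $\rho_2+\rho_3\ne0$. The momentum constraint removes one anisotropy variable, and the remaining equations are Lagrangian \cite{MT,UJR}. One obtains (\ref{H}) with $q=(\l,\beta,\phi)$ and
\begin{equation}
U_g=Ce^{\alpha\cdot q},\quad C>0,\qquad \alpha=\tfrac23(1,\mu,0),\qquad
\mu=\frac{\rho_3-\rho_2}{2\sqrt{\rho_2^2+\rho_2\rho_3+\rho_3^2}} .
\end{equation}
Type V has $\mu=0$. Types III and VI$_h$ have $0<|\mu|<1$.

The number $n$ of coordinates is thus $4$ for class A and $3$ for class B. We also allow the class A vacuum models, where $\phi$ is deleted and $n=3$.

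Let $q$ range over a product of open intervals, on which $V$ is real and smooth. A \emph{charge} is a function $F(q,p)$, smooth in $q$ and polynomial in $p$, such that $\{F,H\}=0$ on $H=0$. Charges which agree on $H=0$ are identified, and complex coefficients are allowed. This notion does not depend on the choice of a lapse $N(q)$, so it includes the charges of \cite{CMRS}.

Division by $H$ gives each $F$ a unique \emph{normal form}, of degree at most one in $p_\l$. The normal form is zero exactly when $F$ vanishes on $H=0$. Thus $F$ is a charge when $H$ divides $\{F,H\}$, and we use this definition for complex potentials as well.

The \emph{order} of $F$ is the degree of its normal form. Its \emph{symbol} is the part of highest degree, regarded as a function on the complex cone
\[
\cone=\{p:\ip pp=0\}.
\]
The symbols of order $m$, together with zero, form a vector space $S_m$. A symbol is called \emph{constant} if it does not depend on $q$. Since $\cone$ is an irreducible nondegenerate quadric, any $n-1$ independent linear forms in $p$ are algebraically independent on it.

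Put $D=\ip p{\d_q}$, and put $\d_a=a\cdot\d/\d p$ for a covector $a$. Then $\{F,H\}=DF-\d_{dU}F$. The symbols $\d_\l$, $\d_\phi$, $\d_{p_\l}$ and so on denote ordinary partial derivatives. We use two published facts.
\begin{description}
\item[(F1)] For $n\ge3$, let $s$ be a homogeneous polynomial of degree $m$ in $p$, smooth in $q$, with $Ds=0$ on $\cone$. Then on $\cone$ it is a polynomial of degree $m$ in the charges of the conformal Killing vectors of flat space. In particular, its normal form is polynomial in $q$, of degree at most $2m$ \cite{NP,Eastwood}.
\item[(F2)] The kernel of $\sum_i\pi_i\,\d/\d y_i$ on $\C[y,\pi]$ is generated by the $\pi_i$ and the $y_i\pi_j-y_j\pi_i$. This is the description of the Killing tensors of flat space \cite{Thompson}.
\end{description}

\section{Noether symmetries}

We begin with the evident charges. For a space $M$ of covectors, choose a basis $w_i$ of $M^\perp$ and put $y_i=w_i\cdot q$, $\pi_i=\ip{w_i}p$. Define
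\begin{equation}
\P(M)=\C[\pi_i],\qquad \K(M)=\C[\pi_i,\ y_i\pi_j-y_j\pi_i].
\end{equation}
Thus $\P(M)$ consists of the polynomials in $p$ killed by $\d_a$ for all $a\in M$. We write $\P(a)$, $\P(a,b)$, $\K(a)$ when $M$ is spanned by the covectors shown. A symbol is said to lie in one of these algebras if it is the restriction to $\cone$ of an element of it.

Let $L$ be the span of all values of $dU$. The generators of $\K(L)$ commute with $H$ and are first order charges. The space $L$ is spanned by the exponents of $U_g$ together with the following covectors: none if $V=0$; $\sigma+k\,d\phi$ if $V=Ae^{k\phi}\neq0$; and both $\sigma$ and $d\phi$ otherwise.

If the symbol of a charge is a polynomial in first order charges, subtracting that polynomial lowers the order. Charges of order zero are constants. To exclude hidden charges it is therefore enough to study symbols.

\medskip\noindent{\bf The determining equations.}
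Write a normal form as a sum of parts $F_k$ homogeneous of degree $k$. Put $T=\d_\l\d_{p_\l}$ and $D_0=D-\ip ppT$. The operator $D_0$ preserves normal forms. Replacing $\ip pp$ by $-2U$, we see that $F$ is a charge if and only if
\begin{equation}
D_0F_k=(2UT+\d_{dU})F_{k+2}\qquad\hbox{for all }k .
\label{det}
\end{equation}
The two parities decouple, so we may take $F=F_m+F_{m-2}+\cdots$.

We split $U=\sum_aU_a$, with $U_a=u_a(\phi)e^{a\cdot q}$, in one of two ways. In the \emph{gravitational splitting}, the exponents $a$ are those of $U_g$ and, if $V\ne0$, $\sigma$, with $u_\sigma=V$. The \emph{full splitting} is available when $V$ is a finite sum $\sum_kQ_k(\phi)e^{k\phi}$, with $k\in\C$ and polynomials $Q_k$. It replaces $\sigma$ by the exponents
\[
b_k=\sigma+k\,d\phi,\qquad \ip{b_k}{b_{k'}}=kk'-1 .
\]
A coefficient is \emph{admissible} if it is polynomial in $p,\l,\beta$ and smooth in $\phi$. In the full splitting it must be polynomial in $\phi$ too.

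\begin{lemma}
In either splitting, $F_{m-2j}=\sum_\gamma F[j,\gamma]$, where $\gamma$ runs over sums of at most $j$ exponents and $F[j,\gamma]$ is $e^{\gamma\cdot q}$ times an admissible coefficient. Moreover,
\begin{equation}
D_0F[j,\gamma]=\sum_a(2U_aT+\d_{dU_a})F[j-1,\gamma-a].
\label{rec}
\end{equation}
\end{lemma}

\begin{proof}
For $j=0$ this is (F1). For the inductive step, consider differential operators with constant coefficients in $\l,\beta$, and also in $\phi$ for the full splitting. If such an operator kills the right side of (\ref{det}), it sends $F_k$ into $\ker D_0$. By (F1) the result is a polynomial in $q$ of bounded degree. Hence $F_k$ is killed by an ideal of operators whose zeros lie among $0$ and the exponents on the right side. It is therefore an exponential polynomial with those exponents. Comparing exponentials in (\ref{det}) gives (\ref{rec}).
\end{proof}

We draw three consequences.

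(a) Differentiating the admissible coefficients with respect to $\l$ or $\beta_i$, with the exponentials held fixed, preserves (\ref{rec}). So $S_m$ is stable under these derivatives. The same holds for $\phi$ when all the $u_a$ of the full splitting are constants.

(b) Call an exponent $a$ \emph{dominant} if some real-linear functional $\ell$ has $\ell(a)=1$ and $\ell<1$ on all other exponents. Then $F[j,\gamma]=0$ whenever $\ell(\gamma)>j$. By (\ref{rec}),
\[
F^a=\sum_jF[j,ja]
\]
is a charge of $H_a=\frac12\ip pp+U_a$, and it has the same symbol as $F$. In the gravitational splitting $\sigma$ is dominant, since the other exponents have $\l$-component $2/3$. Each $2\e_i$ which occurs is dominant too: take $\ell(\e_i)=1/2$ and $\ell(\e_j)=0$ for $j\neq i$.

(c) A charge of the form $F^a$ is determined by its $j=0$ term. If that term vanished, the first nonzero term would be polynomial in $q$ by (F1), although it carries a nontrivial exponential. Combining this with (a), we find that for a constant symbol the coefficients of $F^a$ do not depend on $\l,\beta$. If $u_a$ is constant they do not depend on $\phi$ either.

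\medskip\noindent{\bf Exponential terms.}
For non-null $a$, let $R_a$ be the reflection along $a$, and put
\[
\nu(a,b)=-2\ip ab/\ip aa .
\]
Elements of $\P(a)$ are invariant under $R_a$. We write $\N=\{0,1,2,\dots\}$.

\begin{lemma}\label{one}
Let $a$ be dominant, with $u_a$ constant. Every constant symbol lies in $\P(a)$. If $a$ is not null, every symbol lies in $\K(a)$. If $a$ is null, every symbol lies in $\K(a)[\Delta]$, where $\Delta$ is a first order charge of $H_a$.
\end{lemma}

\begin{proof}
By Lemma 1 applied to $H_a$, the charge $F^a$ is polynomial in $q,p,U_a$. Substitute $U_a=-\frac12\ip pp$. We obtain a polynomial $f(q,p)$ which restricts to the symbol on $\cone$ and satisfies
\[
Xf=0,\qquad X=D+\tfrac12\ip pp\,\d_a .
\]
For a constant symbol, $f$ does not depend on $q$ by (c), and so $\d_af=0$.

Let $a$ be non-null. Use $x=a\cdot q$, $z=\ip ap$ and the variables $y,\pi$ of $a^\perp$. Write $\pi^2$ for the corresponding part of $\ip pp$, and put $D_\perp=\sum\pi_i\d_{y_i}$. Then
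\[
X=z\d_x+D_\perp+\tfrac12\big(z^2+\ip aa\pi^2\big)\d_z .
\]
Let $g=g_dz^d+\cdots$ have degree $d$ in $z$ and be polynomial in $x$. For any covector $b$, the coefficient of $z^{d+1}$ in $Xg+\ip bpg$ is
\begin{equation}
\d_xg_d+\tfrac12\big(d-\nu(a,b)\big)g_d .
\label{top}
\end{equation}
It vanishes only if $d=\nu(a,b)$ and $\d_xg_d=0$. Taking $b=0$ and $g=f$ shows that $f=f(y,\pi)$ and $D_\perp f=0$. Now apply (F2).

Let $a$ be null. Choose a null $a'$ with $\ip a{a'}=1$. Use $x,z$ as before, $x'=a'\cdot q$, $z'=\ip{a'}p$, and orthonormal variables $y,\pi$ for the complement of $a,a'$. The function
\[
\Delta=z'-x'z-\tfrac12\textstyle\sum y_i\pi_i
\]
satisfies $\{\Delta,H_a\}=-H_a$. With $\Delta$ as a variable in place of $z'$,
\[
X=z\d_x+D_\perp+\big(x'z+\tfrac12\textstyle\sum y_i\pi_i+\Delta\big)\d_{x'} .
\]
If $f$ has degree $d$ in $x'$, its leading coefficient is killed by $z\d_x+D_\perp+zd$. The first two terms lower the degree in $(x,y)$, so $d=0$. Then (F2) gives $f\in\K(a)[\Delta]$.
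\end{proof}

\begin{lemma}\label{cartan}
Let $a$ be dominant and non-null, with $u_a$ constant. Suppose that $\ell$ can be chosen so that, among the other exponents, it is largest at $b$ alone. If $\nu(a,b)\notin\N$, every constant symbol lies in $\P(M)$, where $M$ is spanned by $a$ and the values of $dU_b$. In the full splitting, $b\in M$.
\end{lemma}

\begin{proof}
In (\ref{rec}) for $F[j+1,ja+b]$, only $a$ and $b$ contribute, because $\ell(ja+b-c)>j$ for any other exponent $c$. Hence $F^a+\epsilon\sum_jF[j+1,ja+b]$ is a charge of $H_a+\epsilon U_b$ modulo $\epsilon^2$.

By the proof of Lemma \ref{one}, $F^a=f+H_aB$ with $f\in\P(a)$ and $B$ polynomial in $p,U_a$. Subtract $(H_a+\epsilon U_b)B$. The charge becomes $f+\epsilon G$, where $e^{-b\cdot q}G$ is a polynomial in $U_a$ with admissible coefficients. Since $\{f,H_a\}=0$ exactly, we get $\{G,H_a\}=\d_{dU_b}f$ modulo $H_a$. Eliminating $U_a$ gives
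\[
Xg+\ip bpg=e^{-b\cdot q}\,\d_{dU_b}f
\]
with $g$ admissible. The right side does not contain $z$. By (\ref{top}), $g\ne0$ would force $\nu(a,b)\in\N$. So $g=0$ and $\d_{dU_b}f=0$.

In the full splitting, $b$ is proportional to the leading coefficient of the polynomial $u_bb+u_b'\,d\phi$. Hence $b\in M$.
\end{proof}

\begin{lemma}\label{two}
Let $a,b$ be independent, and let a symbol $h$ lie in both $\P(a)$ and $\P(b)$. Then $h\in\P(a,b)$ in each of these cases:

{\rm(i)} $b$ is null and $\ip ab\ne0$;

{\rm(ii)} neither is null, and $\nu(a,b)\nu(b,a)$ is a real number $\ge4$.
\end{lemma}

\begin{proof}
(i) Put $b'=a$ if $a$ is null, and $b'=R_ab$ otherwise. Then $b'$ is null, $\ip b{b'}\ne0$ and $h\in\P(b')$. Let $z=\ip bp$, $z'=\ip{b'}p$, and let $\pi$ be the generators of $\P(a,b)$. On $\cone$, the product $zz'$ is a nonzero multiple of $\pi^2$. So $h$ is a polynomial in $(z,\pi)$ and also in $(\pi^2/z,\pi)$. It is therefore independent of $z$.

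(ii) On the span of $a,b$, the map $R=R_aR_b\ne1$ has determinant $1$ and trace $\nu(a,b)\nu(b,a)-2\ge2$. It acts trivially on the quotient by this span. Its eigenvalues are thus positive, so every point which it does not fix has an infinite orbit.

Write $h=f(\pi,\tau)$, where $\pi$ and one more linear form $\tau$ generate $\P(a)$. Along an orbit in $\cone$, both $h$ and $\pi$ are constant. Along an infinite orbit $\tau$ takes infinitely many values, because $p\mapsto(\pi,\tau)$ is at most two-to-one on $\cone$. Hence $f$ does not depend on $\tau$.
\end{proof}

The models with $\dim L\le1$ are now settled. For $U=0$ use (F1). If $U$ is a single exponential, use Lemma \ref{one}. The only other case is type V with constant $V\ne0$, where Lemma \ref{one} with $a=\sigma$ puts all symbols in $\K(L)$. None of these models has a hidden charge.

\medskip\noindent{\bf Reduction to constant symbols.}

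\begin{lemma}\label{red}
Let $\dim L\ge2$. If $S_m$ is not contained in $\K(L)$, it contains a constant symbol outside $\P(L)$.
\end{lemma}

\begin{proof}
The derivatives in (a) commute and are nilpotent on the finite-dimensional space $S_m$. They preserve $\K(L)$. So some $s\in S_m$ outside $\K(L)$ has all these derivatives in $\K(L)$. If $V=Ae^{k\phi}$, with $A=0$ allowed, or in vacuum, they are all the first derivatives of $s$.

Otherwise $\sigma,d\phi\in L$, so elements of $\K(L)$ contain neither $p_\l$ nor $p_\phi$. On $\cone$ we have
\[
p_\phi\d_\phi s=p_\l\d_\l s-\textstyle\sum p_{\beta_i}\d_{\beta_i}s .
\]
The right side has degree at most one in $p_\l$ and is free of $p_\phi$. It vanishes when $p_\l^2=\sum p_{\beta_i}^2$, so it vanishes identically. Hence $\d_\phi s=0$.

In every case, then, the components of $K=\d s/\d q$ are represented by elements of $\K(L)$. The polynomial $\ip Kp$ vanishes on $\cone$. Since $L$ is real and $\dim L\ge2$, it contains a non-null direction. Along this direction $\ip Kp$ has degree at most one, whereas $\ip pp$ has degree two. So $\ip Kp=0$ identically.

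Applying $\d_c$ gives $\ip Kc=0$ for all $c\in L$. It follows that
\[
s(q,p)-s(0,p)=\int_0^1q\cdot K(tq,p)\,dt
\]
is a polynomial in the variables $y,\pi$ of $L^\perp$. It is killed by $D$, so it lies in $\K(L)$ by (F2). Thus $s(0,p)$ is the required symbol.
\end{proof}

From now on $h$ denotes a constant symbol. It remains to decide when $h$ can lie outside $\P(L)$.

\medskip\noindent{\bf Bianchi I.}
We take $U=e^\l V$ and allow one or two anisotropy variables, since the result will also be needed for type V. Put
\[
K_0=\tfrac12(p_\phi^2-p_\l^2),\qquad E=K_0+e^\l V .
\]
By (c), $F^\sigma$ is a polynomial in $p$ and $e^\l$ whose coefficients depend only on $\phi$. The constraint reads $p_\beta^2=-2E$. Using it, we write $F^\sigma$ uniquely as $\sum_iY_i(p_\beta)G_i$. Here the $Y_i$ run over a basis of homogeneous harmonic polynomials (just $1,p_\beta$ for one variable), and the $G_i$ are free of $p_\beta$. By uniqueness, each $G_i$ commutes with $E$.

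We call these $G_i$ \emph{planar integrals}. A planar integral of degree $m$ has the form $G=\sum_je^{j\l}g_j(\phi,p_\l,p_\phi)$, where $g_j$ is homogeneous of degree $m-2j$, $g_0$ is free of $\phi$, and
\begin{equation}
(p_\phi\d_\phi-jp_\l)g_j=(V\d_{p_\l}+V'\d_{p_\phi})g_{j-1}.
\label{planar}
\end{equation}
Solve (\ref{planar}) in decreasing powers of $p_\l$. For $j\ge1$, the coefficients of $g_j$ are then linear combinations of derivatives of the coefficients on the right. In particular $g_0$ determines $G$.

We call $G$ \emph{trivial} if it is a multiple of a power of $E$, or equivalently if $g_0$ is a multiple of a power of $K_0$. If all the $G_i$ are trivial, then $h\in\C[p_\beta]$.

\begin{lemma}\label{poly}
Let $V=Q(\phi)e^{k\phi}$, where $k\in\C$ and $Q$ has degree $d\ge1$. Then $h\in\P(b_k)$. A nontrivial planar integral can exist only if $k^2=1$ and $d=1$, and its degree is then even.
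\end{lemma}

\begin{proof}
Put $b=b_k$. By (\ref{planar}), $g_j=e^{jk\phi}f_j$, where $f_j$ is a polynomial of degree at most $jd$ in $\phi$. With $E$ as a variable in place of $\l$, we have $G=\sum_j(E-K_0)^jf_j/Q^j$ and
\begin{equation}
p_\phi\d_\phi G=(E-K_0)\Big(\d_b+\frac{Q'}Q\d_{p_\phi}\Big)G .
\label{GE}
\end{equation}
Expand $G=G^{(0)}+G^{(1)}/\phi+\cdots$ at $\phi=\infty$. Then $G^{(0)}=g_0$ when $E=K_0$, and $E-K_0$ divides $G^{(1)}$. Equation (\ref{GE}) gives
\[
\d_bG^{(0)}=0,\qquad \d_bG^{(1)}=-d\,\d_{p_\phi}G^{(0)} .
\]
Since $K_0=-\frac12p_\beta^2$ on $\cone$, the first equation shows that $h\in\P(b)$. The two together give $\d_b^2G^{(1)}=0$. If $b$ is not null, $E-K_0$ has degree two along $b$, and so $G^{(1)}=0$. Then $G^{(0)}$ depends only on $E$, and $G$ is trivial.

Now let $b$ be null and $G$ nontrivial. Changing the sign of $\phi$ if needed, take $k=1$. Put $x=(p_\l+p_\phi)/2$ and $z=p_\phi-p_\l$, so that $K_0=xz$. Subtract a multiple of $E^{m/2}$ so that this monomial is absent from the expansion of $G$. Give $\phi,x,E$ weight one and $z$ weight zero. By (\ref{GE}), the part $\hat G$ of highest weight satisfies
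\[
xZ\hat G=EY\hat G,\qquad Y=\d_x+\frac d\phi\,\d_z,\qquad Z=\d_\phi+zY .
\]
Write $\hat G=E^r(\Gamma_0+E\Gamma_1+\cdots)$, with $\Gamma_i\in\C[x,z,\phi^{\pm1}]$ and $\Gamma_0\ne0$. Then
\begin{equation}
Z\Gamma_0=0,\qquad xZ\Gamma_1=Y\Gamma_0,\qquad xZ\Gamma_2=Y\Gamma_1 .
\label{gam}
\end{equation}
In the variables $\phi$, $\xi=z\phi^{-d}$, $\eta=x-\phi z/(d+1)$, we have $Z=\d_\phi$ and
\begin{equation}
Y(\xi^i\eta^j)=\xi^{i-1}\eta^{j-1}\phi^{-d-1}\big[(di-j)\eta+jx\big].
\label{Y}
\end{equation}
The monomial $\xi^i\eta^j$ is determined by its degree $i+j$ and its weight $j-di$. Hence $\Gamma_0=\xi^i\eta^j$ up to a factor, and our subtraction excludes $i=j=0$. By (\ref{gam}), $x$ divides $Y\Gamma_0$. So $j=di$ and $i\ge1$. Integrating the second equation of (\ref{gam}) gives
\[
\Gamma_1=-i\,\xi^{i-1}\eta^{di-1}\phi^{-d}.
\]
No term $\xi^{i'}\eta^{j'}$ can be added. It would have degree $(d+1)i-2$ and weight $-1$, which requires $(d+1)i'=(d+1)i-1$.

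Finally, $x$ must divide $Y\Gamma_1$. By (\ref{Y}) this means $d(i-1)=di-1$, so $d=1$. The degree of $G$ is then $2r+2i$.
\end{proof}

\begin{lemma}\label{typeI}
Let $V$ be real and not of the form $Ae^{k\phi}$. If $U=e^\l V$ admits a constant symbol $h\notin\C[p_\beta]$, then
\begin{equation}
V''-2cV'+V=0\quad(c\in{\mathbb R})\qquad\hbox{or}\qquad V''+3V=0 .
\label{list}
\end{equation}
\end{lemma}

\begin{proof}
There is a nontrivial planar integral. Take $j=1$ and $p_\phi=1$ in (\ref{planar}), and apply the linear map $f(\phi)p_\l^i\mapsto f^{(i)}(\phi)$. This map kills the left side. The right side becomes $\chi(\d_\phi)V$, where
\[
\chi(k)=(p_\phi\d_{p_\l}+p_\l\d_{p_\phi})g_0\big|_{(p_\l,p_\phi)=(k,1)} .
\]
Since $g_0$ is not a multiple of a power of $K_0$, we have $\chi\ne0$. Thus $V=\sum Q_k(\phi)e^{k\phi}$, and the full splitting applies.

Consider the convex hull in $\C$ of the numbers $k$ which occur. Each vertex gives a dominant exponent $b_k$. By (b) and Lemmas \ref{one} and \ref{poly}, $h\in\P(b_k)$, and $Q_k$ is constant unless $k=\pm1$ and $\deg Q_k=1$. If only one $k$ occurs, then $V=(A+B\phi)e^{\pm\phi}$, which solves (\ref{list}) with $c=\pm1$.

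Suppose that at least two occur. Any two exponents $a,b$ have $\P(a,b)=\C[p_\beta]$, which does not contain $h$. So Lemma \ref{two}(i) rules out a null vertex, and all vertices have constant coefficients.

Let $k$ be a vertex, and let $k'$ be the nearest number which occurs along an edge from $k$. We may choose $\ell$ almost constant on this edge, so that $b_{k'}$ is second largest. Lemma \ref{cartan} gives
\begin{equation}
\nu(b_k,b_{k'})+2=\frac{2k(k'-k)}{1-k^2}\in\{2,3,\dots\}.
\label{edge}
\end{equation}
This fixes the direction of $k'-k$. The hull is therefore a segment. Call its end exponents $a,a'$.

Suppose there are exponents $(1-\theta)a+\theta a'$ with $0<\theta<1$. Let $\theta_1\le\theta_2$ be the extreme values of $\theta$ among them. Applying (\ref{edge}) at both ends gives
\[
\nu(a,a')\ge\frac{2(1-\theta_1)}{\theta_1},\qquad \nu(a',a)\ge\frac{2\theta_2}{1-\theta_2}.
\]
The product is at least $4$, contrary to Lemma \ref{two}(ii). Hence the only exponents are $a=b_k$ and $a'=b_{k'}$. The numbers $\nu=\nu(a,a')$ and $\nu'=\nu(a',a)$ lie in $\N$, and $\nu\nu'\le3$ by the same lemma.

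As $V$ is real, $k$ and $k'$ are real or complex conjugate. If $\nu\nu'=0$, then $kk'=1$, which is the first equation of (\ref{list}) with $2c=k+k'$. Suppose $\nu\nu'>0$. For real $k,k'$ we have
\[
\ip a{a'}^2-\ip aa\ip{a'}{a'}=(k-k')^2>0,
\]
which would give $\nu\nu'>4$. So $k'=\bar k$. Then $\nu'=\bar\nu$, so $\nu=\nu'=1$ and $k^2=k'^2$. Thus $k'=-k$, and $\nu=1$ gives $k^2=-3$.
\end{proof}

\medskip\noindent{\bf Bianchi II.}
Put $\alpha=2\e_1$, so that $h\in\P(\alpha)$ by Lemma \ref{one}. We have $\ip\alpha{b_k}=-2/3$ and
\begin{equation}
\nu(\alpha,b_k)=1,\qquad \nu(b_k,\alpha)=\frac4{3(k^2-1)}\quad(k^2\ne1).
\label{nuII}
\end{equation}

First let $V=Ae^{k\phi}\ne0$, so that $L$ is spanned by $\alpha,b_k$ and $h\in\P(b_k)$. We get $h\in\P(L)$ from Lemma \ref{two}(i) if $k^2=1$, from Lemma \ref{cartan} if $\nu(b_k,\alpha)\notin\N$, and from Lemma \ref{two}(ii) if $\nu(b_k,\alpha)\ge4$. The remaining values $1,2,3$ correspond to
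\begin{equation}
k^2=7/3,\quad 5/3,\quad 13/9 .
\label{slopes}
\end{equation}

Now let $V$ not be an exponential, so that $\P(L)=\C[p_{\beta_2}]$. Suppose that $h$ is a polynomial in $p_{\beta_2}$ and $\ip wp$, with $w$ in the $(\l,\beta_1,\phi)$ space. Suppose also that $h$ is invariant under an isometry of that space which sends $w$ to a non-parallel $w'$. Then $h\in\C[p_{\beta_2}]$, because $p_{\beta_2}$, $\ip wp$, $\ip{w'}p$ are algebraically independent on $\cone$.

We show that such a $w$ and such an isometry always exist. By (b), $h$ is also a symbol of the type I model with the same $V$. Lemma \ref{typeI} leaves three possibilities.

\begin{itemize}
\item $h\in\C[p_\beta]$. Take $w=d\beta_1$ and the isometry $R_\alpha$.

\item $V$ solves (\ref{list}) and has two distinct exponents $k,k'$. For at least one of them, say $k$, the number $k^2-1$ is not real and positive. The covectors $\alpha,b_k,b_{k'}$ are independent, so $\ell$ can order them as we please. Lemma \ref{cartan} and (\ref{nuII}) give $h\in\P(\alpha,b_k)$, and Lemma \ref{one} gives $h\in\P(b_{k'})$. Take $w$ orthogonal to $\alpha,b_k$, and the isometry $R_{b_{k'}}$. By independence, $w$ is not orthogonal to $b_{k'}$. It is not parallel to $b_{k'}$ either, since $\ip\alpha{b_{k'}}\ne0$. So $w'$ is not parallel to $w$.

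\item $V=(A+B\phi)e^{k\phi}$ with $k=\pm1$, $B\neq0$. Lemmas \ref{poly} and \ref{two}(i) give $h\in\P(\alpha,b_k)$. Take $w$ orthogonal to $\alpha,b_k$. All planar integrals have even degree, so $h$ is invariant under $(p_\l,p_\phi)\mapsto-(p_\l,p_\phi)$. If this map preserved the direction of $w$, then $w$ would be parallel to $d\beta_1$ or to $b_k$. Neither is orthogonal to $\alpha$.
\end{itemize}
Thus $h\in\P(L)$ in type II, except possibly for the exponentials (\ref{slopes}).

\medskip\noindent{\bf Bianchi VI$_0$, VII$_0$, VIII and IX.}
Since $\nu(\e_1,\e_2)=\nu(\e_2,\e_1)=2$, Lemmas \ref{one} and \ref{two}(ii) give $h\in\P(\e_1,\e_2)$. That is,
\[
h=f(z,p_\phi),\qquad z=\ip{\e_1+\e_2}p .
\]
In types VIII and IX, $h$ is likewise a polynomial in $\ip{\e_2+\e_3}p$ and $p_\phi$. By algebraic independence, $f$ then depends on $p_\phi$ alone. This proves $h\in\P(L)$ for $V=0$, and also in vacuum, where $p_\phi$ is absent.

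For $V\ne0$, use (\ref{rec}) for $F[1,\sigma]=e^\l g$. By (c), $g$ does not depend on $\l,\beta$. The normal form of $h$ is $f+\ip ppB(p)$ for some polynomial $B$. After replacing $g$ by $g-2VB$, we obtain on $\cone$
\begin{equation}
(p_\phi\d_\phi-p_\l)g=(V\d_{p_\l}+V'\d_{p_\phi})f .
\label{mix}
\end{equation}
Where $z\ne0$, use $z$, $p_\phi$ and $x=\ip{\e_1-\e_2}p$ as coordinates on $\cone$. The fourth linear coordinate, a null partner of $z$, equals $-(\frac34x^2+p_\phi^2)/(2z)$. Since $\ip\sigma{\e_1+\e_2}\neq0$, the momentum $p_\l$ has degree exactly two in $x$.

If $g\ne0$, the left side of (\ref{mix}) therefore has degree at least two in $x$. The right side is free of $x$. So $g=0$ and $\d_{dU_\sigma}f=0$. Hence $h\in\P(L)$ for every potential.

\medskip\noindent{\bf Bianchi III, VI$_h$ and V.}
In types III and VI$_h$, $\alpha$ and $\sigma$ are independent, and
\[
\nu(\alpha,\sigma)=-3/(1-\mu^2)<0 .
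\]
Lemma \ref{cartan} in the gravitational splitting gives $h\in\P(L)$ for every $V\neq0$.

In type V we may assume that $V$ is not constant, so that $\P(L)=\C[p_\beta]$. Suppose $h\notin\P(L)$. By (b) and Lemma \ref{typeI}, either $V=Ae^{k\phi}$ with $k\ne0$, or $V$ solves (\ref{list}). There are two cases.
\begin{itemize}
\item The real parts of the numbers $k$ are nonzero and have one sign. Then $\alpha=\frac23\sigma$ is dominant in the full splitting. A generic choice of $\ell$ singles out one $b_k$ as second largest, and $\nu(\alpha,b_k)=-3$.
\item The numbers are $\pm k$, with $k^2=-1$ or $-3$. Choose $\ell$ with values $1,0,-1$ on $b_k,\alpha,b_{-k}$. Here $\nu(b_k,\alpha)=4/(3(k^2-1))<0$.
\end{itemize}
In both cases Lemma \ref{cartan} gives $h\in\P(\alpha,b_k)=\P(L)$, a contradiction.

\section{Results}

\begin{theorem}
Consider any model of Sect.~2, with any smooth real potential. It has a charge which is not, on the constraint, a polynomial in first order charges if and only if it appears in Table I. The table gives the lowest order of such a charge. In all other models, including the vacuum ones, the first order charges generate the whole algebra of charges. For these other models the algebra is $\K(L)$ whenever $\dim L\ge2$.
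\end{theorem}

\begin{center}
{\bf Table I} -- Models with hidden charges\\[2mm]
\begin{tabular}{|l|l|c|}\hline
Type & Potential & Lowest order\\ \hline
I & $V''-2cV'+V=0$, $c\in\mathbb R$, $V$ not of the form $Ae^{k\phi}$ & 2\\
I & $V=A\cos(\sqrt3\,\phi+\delta)$, $A\ne0$ & 3\\
II & $V=Ae^{k\phi}$, $A\neq0$, $k^2=7/3$ & 3\\
II & $V=Ae^{k\phi}$, $A\neq0$, $k^2=5/3$ & 4\\
II & $V=Ae^{k\phi}$, $A\neq0$, $k^2=13/9$ & 6\\ \hline
\end{tabular}
\end{center}

In terms of the canonical field of (\ref{action}), the last three potentials are $Ae^{\kappa\Phi}$ with $\kappa^2=14$, $10$ and $26/3$.

Sect.~3 proves the assertions about models outside the table. To finish the proof, we list the first order charges and then exhibit the hidden ones.

\medskip\noindent{\bf Case 1 -- First order charges}

By (\ref{det}), a constant symbol $h$ of order one satisfies $\d_{dU}h=0$, so it lies in $\P(L)$. If $\dim L\ge2$, Lemma \ref{red} then shows that the generators of $\K(L)$ span $S_1$. This holds for the models of Table I as well. There are $r(r+1)/2$ generators, where $r=n-\dim L$. For $\dim L\le1$ we use (F1) and Lemma \ref{one}. The result is Table II.

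\begin{center}
{\bf Table II} -- Dimension of $S_1$\\[2mm]
\begin{tabular}{|l|c|c|c|}\hline
Type & $V=0$ & $V=Ae^{k\phi}\ne0$ & other $V$\\ \hline
I & 15 & 6 (7 if $k^2=1$) & 3\\
II & 6 & 3 & 1\\
VI$_0$, VII$_0$ & 3 & 1 & 0\\
VIII, IX & 1 & 0 (1 if $k=0$) & 0\\
V & 3 & 1 (3 if $k=0$) & 1\\
III, VI$_h$ & 3 & 1 & 0\\ \hline
\end{tabular}
\end{center}

The class A entries correspond to the generators listed in \cite{PKWC}, apart from the charge $\Delta$ at $k^2=1$, whose isotropic counterpart appears in \cite{SS}. By the theorem, a zero in Table II means that there is no nonconstant charge of any order. In types VIII and IX, the algebra of charges is $\C[p_\phi]$ for constant $V$. It is $\C$ for every other $V$, and also in vacuum.

\medskip\noindent{\bf Case 2 -- Hidden charges}

\noindent 2a) Bianchi I

The equations of motion are $\dot\l=-p_\l$, $\dot\phi=p_\phi$, $\dot p_\l=-e^\l V$, $\dot p_\phi=-e^\l V'$. Put
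\begin{align}
I_2&=p_\l p_\phi-cp_\phi^2-e^\l V',\\
I_3&=p_\phi^3+3p_\phi p_\l^2+3e^\l(Vp_\phi-V'p_\l).
\end{align}
Differentiation gives
\[
\dot I_2=-e^\l p_\phi(V''-2cV'+V),\qquad \dot I_3=-3e^\l p_\l p_\phi(V''+3V).
\]
So these are charges for the first two rows of Table I. Their leading terms are not multiples of powers of $K_0$, and hence their symbols are not in $\K(L)$. By Case 1 they are hidden.

\medskip\noindent 2b) Bianchi II

For the values (\ref{slopes}), the plane $L$ is Euclidean. By (\ref{nuII}), $\alpha$ and $b_k$ are simple roots of type $A_2$, $B_2$ and $G_2$ respectively. Thus $H$ is the sum of an open Toda Hamiltonian on $L$ and a free Hamiltonian on $L^\perp$.

The Weyl invariants on $L$ are generated by the quadratic form and one further polynomial, of degree $3$, $4$ and $6$ respectively. The Toda Hamiltonian has an integral whose leading term is this polynomial \cite{Bog,Kostant}. The integral is polynomial in the momenta and in the two terms of $U$, so it exists for either sign of $A$. Its symbol is not in $\K(L)$, so it is hidden.

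\medskip
It remains to check the lowest orders. Order one is excluded by definition, which settles the first row. By Lemma \ref{red}, the lowest order is attained by a constant symbol $h\notin\P(L)$. In the last four rows, Lemma \ref{one} makes $h$ invariant under the Weyl group of $A_2$, $A_2$, $B_2$ and $G_2$, acting on the complexification of $L$. Below degree $3$, $3$, $4$ and $6$ respectively, the invariants on $L$ are polynomials in the quadratic form. On $\cone$ this form belongs to $\P(L)$. This completes the proof of the theorem.

\begin{corollary}
A model has $n-1$ commuting charges, independent on the constraint, if and only if it appears in Table I or is one of the following: type I with $V=Ae^{k\phi}$, where $A$ may vanish; type V with constant $V$; type II, III or VI$_h$ with $V=0$; vacuum type I or II.
\end{corollary}

\begin{proof}
The models just listed are those with $\dim L\le1$. For them, $n-1$ of the momenta $\pi_i$ suffice. For the models of Table I, take $\pi_1,\pi_2$ and the hidden charge given above.

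In every other model the algebra is $\K(L)$ with $r\le n-2$. If $r\le1$, there are too few independent charges. If $r=2$, then $n=4$, and three independent commuting charges would force the three generators to commute. They do not, because $L^\perp$ is not totally null.
\end{proof}

\section{Examples of exact integration}

We first take Bianchi II with $k^2=7/3$ and $A>0$, and use the standard solution of the $A_2$ chain. Choose distinct real $\mu_1,\mu_2,\mu_3$ and positive $c_1,c_2,c_3$ with
\[
\textstyle\sum_i\mu_i=0,\qquad c_1c_2c_3\prod_{i<j}(\mu_i-\mu_j)^2=1 .
\]
The functions
\[
\tau_1=\sum_ic_ie^{\mu_it},\qquad \tau_2=\sum_{i<j}c_ic_j(\mu_i-\mu_j)^2e^{(\mu_i+\mu_j)t}
\]
satisfy $\tau_1\ddot\tau_1-\dot\tau_1^2=\tau_2$ and $\tau_2\ddot\tau_2-\dot\tau_2^2=\tau_1$. Hamilton's equations are therefore solved by
\begin{equation}
q=(1,2,0,0)\log\tau_1+\tfrac32(1,0,0,-k)\log\tau_2+vt+q_0 ,
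\end{equation}
where $\alpha\cdot v=b_k\cdot v=0$ and $\frac14e^{\alpha\cdot q_0}=Ae^{b_k\cdot q_0}=\frac32$. Evaluating $H$ as $t\to\infty$ turns the constraint into $\ip vv=-\frac32\sum\mu_i^2$. This can be met because $L^\perp$ is Lorentzian. Seven free constants remain, which is the dimension of the constraint surface.

Next take Bianchi I with $V=B\phi e^\phi$, $B>0$. For $u=\l+\phi$ and $w=\phi+1$, the equations become $\ddot u=-Be^u$ and $\ddot w=\ddot u\,w$. Hence
\begin{equation}
e^u=\frac{2\omega^2}{B\cosh^2\omega(t-t_0)},\qquad w=c_1\dot u+c_2(t\dot u+2).
\end{equation}
The $\beta_i$ are linear in $t$, and the constraint fixes $p_\beta^2=-2E$.

In this model the Wronskian $J=\dot u\dot w+Be^uw$ is conserved, and it is the time derivative of $\dot uw-2\dot w$. So
\[
p_{\beta_i}(\dot uw-2\dot w)-\beta_iJ,\qquad i=1,2,
\]
are two further quadratic charges. An exceptional model can thus have more hidden charges than Liouville integrability requires.

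\section{Conclusions}

For the Bianchi types of \cite{CMRS}, a search for Noether symmetries of higher order can give nothing beyond the point symmetries, except in the models of Table I. This holds for every smooth potential and every lapse $N(q)$. In types III, V, VI$_0$, VI$_h$, VII$_0$, VIII and IX, no choice of potential produces a hidden charge.

The result concerns diagonal metrics and time-independent charges which are polynomial in the momenta. It does not exclude non-polynomial or nonlocal integrals, such as those of \cite{DTC}. Nor does it exclude charges conserved only on a smaller invariant set, for instance on the axisymmetric solutions. For the models of Table I we have found the lowest order of a hidden charge, but we have not given generators for the whole algebra. Isotropic models lie outside the argument, since (F1) fails for $n=2$; many more integrable potentials are known there \cite{FSS,SS}.

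\end{document}
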